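\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[a4paper,top=2.5cm,bottom=2.5cm,inner=3cm,outer=3cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\setlist[enumerate]{label={\upshape(\roman*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Strg}{\mathrm{S}}
\newcommand{\Cz}{\mathrm{C}_0}
\newcommand{\Cb}{\mathrm{C}_{\mathrm{b}}}
\newcommand{\Cc}{\mathrm{C}_{\mathrm{c}}}
\newcommand{\Roe}{\mathrm{C}^*}
\newcommand{\Loc}{\mathrm{C}^*_{\mathrm{L}}}
\newcommand{\Locz}{\mathrm{C}^*_{\mathrm{L},0}}
\newcommand{\Com}{\bar{\mathfrak{c}}^{\mathrm{red}}}
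\newcommand{\Cor}{\mathfrak{c}^{\mathrm{red}}}
\newcommand{\Kom}{\mathcal{K}}
\newcommand{\Lin}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\Eub}{\underline{\mathrm{E}}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Var}{Var}

\title{A direct construction of the duality pairings\\ with the analytic structure group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Wulff and Zeidler on the existence and the properties of a slant product $\Strg^{G\times H}_p(X\times Y)\otimes\K_{-q}(\Com Y\rtimes H)\to\K_{p-q}(\Roe_G X)$.
We obtain the product by multiplying paths of operators with functions, lifting through a contractible ideal and evaluating at time one. The analysis reduces to one Schur test and a cut-off argument.
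The proof covers the equivariant and relative case and yields the same product. It needs only bounded geometry of $Y$ in place of continuously bounded geometry.
\end{abstract}

\tableofcontents

\section{Introduction}

Secondary index invariants, such as the rho-invariant of a metric of positive scalar curvature, live in the analytic structure group $\Strg^G_*(X)$ of Higson and Roe \cite{HR}. This is the third term in a long exact sequence containing the index map $\K^G_*(X)\to\K_*(\Roe_GX)$.
The other two terms have familiar duals: K-homology pairs with K-theory, and the K-theory of the Roe algebra pairs with that of the stable Higson corona of Emerson and Meyer \cite{EM06}.
Engel, Wulff and Zeidler \cite{EWZ} extended the latter pairing to slant products.
Building on that work, Wulff and Zeidler \cite{WZ} used the stable Higson compactification to construct a slant product
\begin{equation}\label{eq:product}
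\Strg^{G\times H}_p(X\times Y)\otimes\K_{-q}(\Com Y\rtimes_\mu H)\to\K_{p-q}(\Roe_GX),
\end{equation}
which gives integer-valued invariants of the structure group when $X$ is a point.
Their main theorem \cite[Theorem~5.2]{WZ} treats this product for pairs of spaces. It states that the product is natural and that it is compatible with the other two slant products, with external products and with the boundary maps of pairs.
They assume that $Y$ has continuously bounded geometry, a uniform covering condition at arbitrarily small scales.

The purpose of this article is to give a simpler proof of that theorem, under the weaker assumption of bounded geometry (Theorem~\ref{thm:main}). There are three changes.

The first concerns the analysis. One has to show that a path $T$ in the localization algebra of $X\times Y$ commutes with $f\in\Com Y$ modulo $\Cz([1,\infty),J)$, where $J$ is the Roe algebra of $X$.
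In \cite{WZ} this is imported from \cite[Section~4]{EWZ}, where membership in $J$ and decay in time are proved separately. The decay \cite[Proposition~4.17]{EWZ} is the source of the condition at small scales.
We split $f$ into a compactly supported function and a function whose variation is small everywhere. The first part reduces to the scalar case, which needs no geometry. The second has uniformly small commutators by an estimate at one fixed scale.
This proves both assertions together (Proposition~\ref{prop:commutator}). It also makes the volume comparison and the special metrics on classifying spaces in \cite[Propositions~3.2 and~6.2]{WZ} unnecessary for cocompact actions.

The second change is in the definition. In \cite{WZ}, the product involves a boundary map, the inverse of another one and a sign, all of which have to be carried through the compatibility proofs.
We use instead the algebra $\fP$ of all bounded paths in the finite propagation algebra of $X$ that \emph{start} in $J$, and define \eqref{eq:product} by
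\[
\K_*\bigl(\Locz(X\times Y)\otimes(\Com Y\rtimes_\mu H)\bigr)\to
\K_*\Bigl(\frac{\fP}{\Cz([1,\infty),J)}\Bigr)\xleftarrow{\ \cong\ }\K_*(\fP)\xrightarrow{\ \ev_1\ }\K_*(J).
\]
Compatibility with the slant product on K-homology now holds because $\fP$ contains the localization algebra. Compatibility with the slant product on the Roe algebra holds because $\fP$ contains the constant paths in $J$. These two inclusions replace the diagram arguments of \cite[Lemmas~3.10 and~3.11]{WZ}.

Third, we push modules forward along maps, as is customary in the work of Bunke and Engel \cite{BE}. Naturality then becomes an identity between operators, and no estimates for families of covering isometries are needed.

Several ingredients are not new. The multiplication homomorphism is the one of \cite{EWZ,WZ}, and inverting a quotient map with contractible kernel is the usual device of E-theory \cite{CH}.
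Estimates like Lemma~\ref{lem:schur} are well known; see \cite{QR} and \cite[Section~6.1]{WY} for scalar functions and \cite{EWZ,BCZ} for operator-valued ones.
The support argument in Lemma~\ref{lem:support}, the direct sum arguments in Proposition~\ref{prop:same} and Lemma~\ref{lem:boundary}, and the application in Section~\ref{sec:numerical} follow \cite{WZ}.
Bunke and Ludewig \cite{BL} give a different, homotopy theoretic approach to the earlier products of \cite{EWZ} in the non-equivariant case.
Our proof of Theorem~\ref{thm:main} relies only on basic $\Roe$-algebra theory and on the standard material of Section~\ref{sec:HR}, which is needed to state it.

\section{The Higson--Roe exact sequence}\label{sec:HR}

References for this section are \cite[Chapters~4--6]{WY}, \cite[Section~3]{EWZ} and, for pairs of spaces, \cite[Sections~4 and~6]{Wu}.

Let $X$ and $Y$ be proper metric spaces with proper isometric actions of countable discrete groups $G$ and $H$. Let $A\subset X$ and $B\subset Y$ be closed invariant subspaces, possibly empty. Products carry the maximum metric and the product action, and we abbreviate
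\[
(Z,W)\coloneqq(X,A)\times(Y,B)=(X\times Y,\ A\times Y\cup X\times B).
\]
All maps are equivariant, and we mostly omit the groups from the notation.
We always assume that $Y$ has \emph{bounded geometry}: there are $s>0$ and $\hat Y\subset Y$ such that the open $s$-balls around the points of $\hat Y$ cover $Y$ and
\[
N_r\coloneqq\sup_{y\in Y}\#\bigl(\hat Y\cap\mathrm{B}_r(y)\bigr)<\infty\qquad\text{for all }r>0.
\]
This property is a coarse invariant, passes to subspaces and is implied by continuously bounded geometry.

An \emph{$X$-module} $\cH_X$ is a separable Hilbert space with a non-degenerate covariant representation of $(\Cz(X),G)$. It is \emph{ample} if no non-zero function acts compactly and, for each finite subgroup $F\subset G$ and each $F$-invariant Borel set $U$, the space $1_U\cH_X$ is a multiple of the regular representation of $F$. Ample modules exist, and their tensor products are ample over the product space.

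The \emph{Roe algebra} $\Roe(X)$ is the closure of the invariant, locally compact operators of finite propagation on an ample module.
The \emph{localization algebra} $\Loc(X)$ is the closure of the bounded, uniformly continuous paths $T\colon[1,\infty)\to\Roe(X)$ for which the propagation of $T_t$ is finite and tends to zero. We call these the \emph{generating paths}. The kernel of $\ev_1\colon T\mapsto T_1$ is denoted by $\Locz(X)$.

The ideal $\Roe(A\subset X)$ consists of those elements of $\Roe(X)$ which are limits of operators supported within bounded distance of $A$.
The ideals $\Loc(A\subset X)$ and $\Locz(A\subset X)$ consist of those elements which are limits of generating paths, not necessarily invariant, with $T_t$ supported within a finite distance $\varepsilon(t)\to0$ of $A$.
The quotients by these ideals form an extension
\begin{equation}\label{eq:HR}
0\to\Locz(X,A)\xrightarrow{\ i\ }\Loc(X,A)\xrightarrow{\ev_1}\Roe(X,A)\to0.
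\end{equation}
Its K-theory sequence is the \emph{Higson--Roe sequence}, with
\[
\Strg_*(X,A)=\K_*(\Locz(X,A)),\qquad\K_*(X,A)=\K_*(\Loc(X,A)),\qquad\Ind=(\ev_1)_*.
\]

The three groups are independent of the ample module and functorial for continuous coarse maps of pairs. We need the following description of the induced maps.
Let $\alpha\colon(X,A)\to(X',A')$ be uniformly continuous and coarse, and let $\alpha_*\cH_X$ be $\cH_X$ with $\Cz(X')$ acting through $\alpha^*$.
Call $\cH_{X'}$ \emph{adapted} to $\alpha$ if it contains $\alpha_*\cH_X$ as a direct summand. This can always be arranged, as $\alpha_*\cH_X\oplus\cH_{X'}$ is ample.
The inclusion of the summand is a covering isometry for $\alpha$ at every scale. So $\alpha_*$ is induced by extending operators by zero, an operation we always denote by $j$. For $\alpha=\mathrm{id}$ this gives the canonical isomorphism for a change of modules.

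For $A\subset X$, the map $j$ identifies the K-theory of the three algebras of $A$ with that of the three ideals above. This defines the boundary maps of pairs and triples. Those of the triples $(Z,W,X\times B)$ and $(Z,W,A\times Y)$, followed by the inverse excision isomorphisms, are denoted by
\[
\partial_A\colon\Strg_p(Z,W)\to\Strg_{p-1}(A\times(Y,B)),\qquad
\partial_B\colon\Strg_p(Z,W)\to\Strg_{p-1}((X,A)\times B).
\]

On the dual side, let $\Kom=\Kom(\ell^2)$ and $\Var_rf(y)=\sup\{\|f(y)-f(y')\|:d(y,y')<r\}$.
The algebra $\Com(Y,B)$ consists of the bounded continuous functions $f\colon Y\to\Lin(\ell^2)$ which vanish on $B$, are constant modulo $\Kom$, and for which every $\Var_rf$ vanishes at infinity. Its quotient by $\Cz(Y\setminus B,\Kom)$ is the corona $\Cor(Y,B)$.
Fix an exact crossed product functor $\rtimes_\mu$ in the sense of \cite{BGW}, and put
\[
\cD(Y,B)\coloneqq\Com(Y,B)\rtimes_\mu H,\qquad\cD_0(Y,B)\coloneqq\Cz(Y\setminus B,\Kom)\rtimes_\mu H.
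\]
Then $\K^q_H(Y,B)=\K_{-q}(\cD_0(Y,B))$, and there are extensions
\begin{gather*}
0\to\cD_0(Y,B)\xrightarrow{\ i\ }\cD(Y,B)\to\Cor(Y,B)\rtimes_\mu H\to0,\\
0\to\cD(Y,B)\to\cD(Y)\to\cD(B)\to0.
\end{gather*}

All tensor products of $\Roe$-algebras are maximal, so they preserve extensions. We use the sign convention of \cite{EWZ,WZ} for the external product in K-theory. If $x$ has degree $p$, then for an extension in the first or second factor, respectively,
\begin{equation}\label{eq:signs}
\partial(x\boxtimes\theta)=\partial x\boxtimes\theta,\qquad\partial(x\boxtimes\theta)=(-1)^px\boxtimes\partial\theta.
\end{equation}
The external products $\times$ on the Higson--Roe sequence are given by $\boxtimes$ followed by the tensor product of operators, taken pointwise in $t$ for paths.

\section{Construction of the slant products}\label{sec:construction}

Fix ample modules $\cH_X$ and $\cH_Y$. As in \cite[Section~5]{WZ}, modules over $Y$ are always taken of the form $\ell^2(H)\otimes\cH'_Y$ with the diagonal action. This form is preserved by direct sums and push-forwards.
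We form the algebras of $Z$ on $\cH_X\otimes\cH_Y$, and those of $X$ on the ample $X$-module
\[
\tilde\cH\coloneqq\cH_X\otimes\cH_Y\otimes\ell^2.
\]
An operator $T$ on $\cH_X\otimes\cH_Y$ acts on $\tilde\cH$ as $T\otimes1$.
A bounded continuous function $g\colon Y\to\Lin(\ell^2)$ acts as a multiplier of $\Cz(Y)\otimes\Kom$. For a Borel set $U\subset Y$, it commutes with $1_U$, and $\|g1_U\|\le\sup_{y\in U}\|g(y)\|$ because $g^*g$ is dominated by the scalar function $\|g(\cdot)\|^2$.
By Fell's absorption principle \cite[Proposition~4.1.7]{BO}, these operators and the unitaries $u_h$, $h\in H$, define a representation of the reduced crossed product, and hence of $\cD(Y)$.

Let $E$ be the closure of the $G$-invariant operators on $\tilde\cH$ of finite propagation over $X$. It contains $\Roe(Z)$ and the image of $\cD(Y)$, and it contains $J\coloneqq\Roe(X)$ as an ideal. For any $\Roe$-algebra $M$ we write
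\[
\fT M\coloneqq\Cb([1,\infty),M),\qquad\fC M\coloneqq\Cz([1,\infty),M).
\]

\begin{lem}\label{lem:schur}
Let $T\in\Lin(\cH_X\otimes\cH_Y)$ have propagation at most $R$, and let $g\colon Y\to\Lin(\ell^2)$ be bounded and continuous.
Let $(Y_i)$ be a countable partition of $Y$ into non-empty Borel sets, and write $i\sim k$ if $d(Y_i,Y_k)\le R$.
Suppose that each $i$ is related to at most $N$ indices, and that $\|g(y)-g(y')\|\le v$ whenever $y\in Y_i$, $y'\in Y_k$ and $i\sim k$. Then
\[
\|[T,g]\|\le(N+2)\,v\,\|T\|.
\]
\end{lem}

\begin{proof}
Put $p_i=1_{Y_i}$, choose $y_i\in Y_i$ and let $\hat g=\sum_ip_i\otimes g(y_i)$. Then $\|g-\hat g\|\le v$.
The block matrix of $[T,\hat g]$ has entries $p_iTp_k\otimes(g(y_k)-g(y_i))$. They vanish unless $i\sim k$, and they have norm at most $v\|T\|$. Each row and each column thus has at most $N$ non-zero entries, and the Schur test gives $\|[T,\hat g]\|\le Nv\|T\|$.
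\end{proof}

\begin{prop}\label{prop:commutator}
Let $T\in\Loc(Z)$. Then
\begin{enumerate}
\item $Ta\in\Loc(X)$ for all $a\in\cD_0(Y)$,
\item $[T,a]\in\fC J$ for all $a\in\cD(Y)$.
\end{enumerate}
\end{prop}

\begin{proof}
By linearity and continuity we may assume that $T$ is a generating path and that $a=fu_h$. The unitary $u_h$ commutes with $T$, is $G$-invariant and has propagation zero over $X$. So we may assume $a=f$.

First let $f\in\Cz(Y,\Kom)$. It suffices to treat $f=\varphi\otimes k$ with $\varphi\in\Cc(Y)$ real and $k\in\Kom$.
The operator $T_tf=T_t\varphi\otimes k$ is $G$-invariant, and its propagation over $X$ is at most that of $T_t$.
For $\psi\in\Cc(X)$, the operator $T_tf\psi$ is compact because $\psi\otimes\varphi\in\Cc(Z)$. By finite propagation, $\psi T_tf$ is then compact too.
This proves (i) and, by taking adjoints, that $[T_t,f]\in J$.
Given $\delta>0$, partition $Y$ into the non-empty sets among the $\varphi^{-1}[i\delta,(i+1)\delta)$, $i\in\Z$. As $\varphi$ is uniformly continuous, Lemma~\ref{lem:schur} applies with $N=3$ and $v=2\delta$ once $R$ is small.
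Hence $\|[T_t,\varphi]\|\le10\delta\|T\|$ for large $t$, and (ii) holds for $f\in\Cz(Y,\Kom)$.

Now let $f\in\Com(Y)$ and fix $o\in Y$. Subtracting the constant $f(o)$, which commutes with $T$, we may assume that $f$ takes values in $\Kom$.
Choose compactly supported $\frac1n$-Lipschitz functions $\chi_n\colon Y\to[0,1]$ equal to $1$ on $\mathrm{B}_n(o)$. By the first case, $[T,\chi_nf]\in\fC J$. For every $r>0$, the remainder satisfies
\[
v_n(r)\coloneqq\sup_Y\Var_r\bigl((1-\chi_n)f\bigr)\le\frac rn\|f\|+\sup_Y\,(1-\chi_n)\Var_rf\xrightarrow{n\to\infty}0.
\]
Partition $Y$ into Borel subsets of the $s$-balls around distinct points of $\hat Y$. Given $R>0$, put $r=R+4s$. Lemma~\ref{lem:schur} yields
\[
\bigl\|[T_t,f]-[T_t,\chi_nf]\bigr\|\le(N_r+2)\,v_n(r)\,\|T\|
\]
for all $t$ such that $T_t$ has propagation at most $R$.
Each $t$ satisfies this condition for some $R$, so $[T_t,f]\in J$.
All large $t$ satisfy it for $R=1$. So $[T_t,\chi_nf]$ converges to $[T_t,f]$ uniformly near $t=\infty$, and therefore $[T_t,f]\to0$ as $t\to\infty$.
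\end{proof}

By (ii), multiplication defines a $*$-homomorphism
\begin{equation}\label{eq:Upsilon}
\Upsilon\colon\Loc(Z)\otimes\cD(Y)\to\fT E/\fC J,\qquad T\otimes a\mapsto[Ta].
\end{equation}
To get from here to $\K_*(J)$ we use the following construction, which applies to any ideal $J$ in any $\Roe$-algebra $E$.

\begin{defn}\label{defn:ind}
Let $\fP(E,J)\coloneqq\{F\in\fT E:F_1\in J\}$ and $\fN(E,J)\coloneqq\fP(E,J)/\fC J$. The quotient map $\pi$ is invertible in K-theory because $\fC J$ is contractible. We put
\[
\ind\coloneqq(\ev_1)_*\circ\pi_*^{-1}\colon\K_*(\fN(E,J))\to\K_*(J).
\]
\end{defn}

This map is natural for $*$-homomorphisms of pairs $(E,J)$, since $\pi$ and $\ev_1$ are.

\begin{lem}\label{lem:ind}
\begin{enumerate}
\item The boundary map of the extension
\begin{equation}\label{eq:Next}
0\to\fN(E,J)\to\fT E/\fC J\xrightarrow{\ev_1}E/J\to0,
\end{equation}
followed by $\ind$, is the boundary map of $0\to J\to E\to E/J\to0$.
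\item For an ideal $E'\subset E$ and $J'=J\cap E'$, the sequence
\[
0\to\fN(E',J')\to\fN(E,J)\to\fN(E/E',J/J')\to0
\]
is exact, and $\ind$ intertwines its boundary map with that of $0\to J'\to J\to J/J'\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Constant paths map the second extension to \eqref{eq:Next}, inducing the identity on $E/J$. On the ideal this map is $\pi\circ c$, where $c\colon J\to\fP(E,J)$ satisfies $\ev_1\circ c=\mathrm{id}$. Hence $\ind\circ(\pi\circ c)_*=\mathrm{id}$.

(ii) A bounded continuous path in $E/E'$ has a bounded continuous lift by the Bartle--Graves theorem. Adding a constant, we can make it start at any given lift of the initial value. So the analogous sequence for $\fP$ is exact. The one for $\fC$ is exact as well, and hence so is the one for $\fN$. Both $\pi$ and $\ev_1$ are morphisms of extensions.
\end{proof}

Restricting $\Upsilon$ to the two obvious ideals and evaluating it at $t=1$, we obtain by Proposition~\ref{prop:commutator}(i) three $*$-homomorphisms
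\begin{equation}\label{eq:three}
\begin{aligned}
\Upsilon_0&\colon\Locz(Z)\otimes\cD(Y)\to\fN(E,J),\\
\Upsilon_{\mathrm{L}}&\colon\Loc(Z)\otimes\cD_0(Y)\to\Loc(X)/\fC J,\\
\Psi&\colon\Roe(Z)\otimes(\Cor(Y)\rtimes_\mu H)\to E/J.
\end{aligned}
\end{equation}

\begin{defn}\label{defn:slant}
The \emph{slant product} of $x\in\Strg_p(Z)$ and $\theta\in\K_{-q}(\cD(Y))$ is
\[
x/\theta\coloneqq\ind\bigl((\Upsilon_0)_*(x\boxtimes\theta)\bigr)\in\K_{p-q}(\Roe(X)).
\]
The two earlier slant products, with which it is to be compared, are defined as in \cite[Definitions~3.4 and~3.6]{WZ} by
\begin{align*}
w/\xi&\coloneqq\pi_*^{-1}(\Upsilon_{\mathrm{L}})_*(w\boxtimes\xi)&&\text{for }w\in\K_p(Z),\ \xi\in\K^q_H(Y),\\
y/\eta&\coloneqq(-1)^p\,\partial\,\Psi_*(y\boxtimes\eta)&&\text{for }y\in\K_p(\Roe(Z)),\ \eta\in\K_{1-q}(\Cor(Y)\rtimes_\mu H),
\end{align*}
where $\pi$ is again the quotient by $\fC J$. They lie in $\K_{p-q}(X)$ and $\K_{p-q}(\Roe(X))$, respectively.
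\end{defn}

\section{The relative case}\label{sec:relative}

Let $E_A$ be the ideal of those elements of $E$ which are limits of operators supported within bounded distance of $A$. Then $J_A\coloneqq J\cap E_A$ is $\Roe(A\subset X)$, and $\bar J\coloneqq J/J_A=\Roe(X,A)$ is an ideal in $\bar E\coloneqq E/E_A$. We write $\fP(X,A)$ and $\fN(X,A)$ for $\fP(\bar E,\bar J)$ and $\fN(\bar E,\bar J)$.

\begin{lem}\label{lem:support}
\begin{enumerate}
\item $\Loc(W\subset Z)=\Loc(A\times Y\subset Z)+\Loc(X\times B\subset Z)$, and likewise for $\Locz$.
\item If $T\in\Loc(A\times Y\subset Z)$, then $Ta\in\fT E_A$ for $a\in\cD(Y)$, and $Ta\in\Loc(A\subset X)$ for $a\in\cD_0(Y)$.
\item If $T\in\Loc(X\times B\subset Z)$ and $a\in\cD(Y,B)$, then $Ta\in\fC J$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $U=\{(x,y):d(x,A)\le d(y,B)\}$, an invariant Borel set. The distance to $W$ equals the distance to $A\times Y$ on $U$, and the distance to $X\times B$ off $U$. Since the propagation of a generating path tends to zero, $T=T1_U+T(1-1_U)$ is the required decomposition.

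(ii) The operator $a$ commutes with $\Cz(X)$, so it does not enlarge supports over $X$. For the second assertion use also Proposition~\ref{prop:commutator}(i).

(iii) We may assume $B\neq\emptyset$ and $a=f\in\Com(Y,B)$. Let $\varphi_r\colon Y\to[0,1]$ be continuous, equal to $1$ within distance $r$ of $B$ and to $0$ beyond distance $2r$.
As $f$ vanishes on $B$ and has vanishing variation, $\varphi_rf\in\Cz(Y,\Kom)$. Hence $T_tf=\lim_{r\to\infty}T_t\varphi_rf$ lies in $J$.
Moreover, $f$ is uniformly continuous, so its supremum on the $\varepsilon$-neighborhood of $B$ tends to zero with $\varepsilon$. The support condition on $T$ now gives $\|T_tf\|\to0$.
\end{proof}

By the lemma, \eqref{eq:Upsilon} and \eqref{eq:three} descend to $*$-homomorphisms in which
\[
Z,\ Y,\ X,\ E,\ J\qquad\text{are replaced by}\qquad(Z,W),\ (Y,B),\ (X,A),\ \bar E,\ \bar J.
\]
We keep their names and define the three \emph{relative slant products} by the formulas of Definition~\ref{defn:slant}.
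The next proposition serves only to identify our product. The proofs of its properties do not use it.

\begin{prop}\label{prop:same}
If $Y$ has continuously bounded geometry, then $x/\theta$ is the slant product of \cite[Definition~5.1]{WZ}.
\end{prop}

\begin{proof}
The algebra $\fP=\fP(X,A)$ is the sum of its ideals $\fT_0\coloneqq\ker(\ev_1)$ and $\fC\bar J$, whose intersection is $\Sigma\coloneqq\Cz((1,\infty),\bar J)$. So there are extensions
\[
0\to\Sigma\to\fT_0\xrightarrow{\pi}\fN(X,A)\to0,\qquad0\to\Sigma\to\fC\bar J\xrightarrow{\ev_1}\bar J\to0.
\]
Call their boundary maps $\partial_\infty$ and $\partial_1$. The product in \cite{WZ} is $-\partial_1^{-1}\partial_\infty(\Upsilon_0)_*(x\boxtimes\theta)$. There $\partial_\infty$ is formed with an algebra $\mathrm{E}^*_{\mathrm{L},0}(X,A)$ in place of $\fT_0$, but that algebra maps to $\fT_0$ by a map which is the identity on $\Sigma$, so the result is the same.
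Now $(\pi,\ev_1)$ identifies $\fP/\Sigma$ with $\fN(X,A)\oplus\bar J$. Exactness at the K-theory of this quotient gives $\partial_\infty\pi_*+\partial_1(\ev_1)_*=0$, that is, $\ind=-\partial_1^{-1}\partial_\infty$.
\end{proof}

\section{Properties of the slant product}\label{sec:properties}

We work directly in the equivariant and relative case. Throughout, $x\in\Strg_p(Z,W)$.

\begin{lem}\label{lem:natural}
The slant product is independent of the ample modules. Let $\alpha\colon(X,A)\to(X',A')$ and $\beta\colon(Y,B)\to(Y',B')$ be continuous coarse maps, where $Y'$ also has bounded geometry. Then for $\theta\in\K_*(\cD(Y',B'))$,
\[
\alpha_*(x/\beta^*\theta)=(\alpha\times\beta)_*x/\theta.
\]
\end{lem}

\begin{proof}
Suppose first that $\alpha$ and $\beta$ are uniformly continuous and that the modules over $X'$ and $Y'$ are adapted to them. Every $a\in\cD(Y')$ preserves the summand $\tilde\cH\subset\tilde\cH'$ and its complement, and it acts on $\tilde\cH$ as $\beta^*a$. Hence
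\begin{equation}\label{eq:j}
j(T)\,a=j(T\,\beta^*a).
\end{equation}
The formula follows from the naturality of $\ind$ for $j\colon(\bar E,\bar J)\to(\bar E',\bar J')$.
Taking identity maps and comparing two choices of modules with their direct sum, we obtain independence of the modules. So the formula holds for all uniformly continuous coarse maps.

In general we change the metrics (compare \cite[Remark~4.32]{EWZ}). Let $X_1$ be $X$ with the invariant proper metric $d_X+d_{X'}\circ(\alpha\times\alpha)$, and define $Y_1$ in the same way.
The identity maps $e\colon X_1\to X$ and $e'\colon Y_1\to Y$ are continuous and coarse in both directions. Thus $Y_1$ has bounded geometry, and $x=(e\times e')_*x_1$ for some $x_1$. As $e$, $e'$, $\alpha e$ and $\beta e'$ are Lipschitz, the first case gives
\[
\alpha_*(x/\beta^*\theta)=(\alpha e)_*\bigl(x_1/(\beta e')^*\theta\bigr)=(\alpha e\times\beta e')_*x_1/\theta=(\alpha\times\beta)_*x/\theta.\qedhere
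\]
\end{proof}

\begin{lem}\label{lem:HR}
Let $\xi\in\K^q_H(Y,B)$, $y\in\K_p(\Roe(Z,W))$ and $\theta\in\K_{1-q}(\cD(Y,B))$, and let $\bar\theta$ be the image of $\theta$ in $\K_{1-q}(\Cor(Y,B)\rtimes_\mu H)$. Then
\[
x/i_*\xi=\Ind(i_*x/\xi),\qquad\partial y/\theta=(-1)^p\,y/\bar\theta.
\]
\end{lem}

\begin{proof}
The inclusion $\Loc(X)\subset\fP(E,J)$ induces a map $\Loc(X,A)\to\fP(X,A)$ which commutes with $\pi$ and $\ev_1$. On $\Locz(Z,W)\otimes\cD_0(Y,B)$ it carries $\Upsilon_{\mathrm{L}}$ to $\Upsilon_0$, since both send $T\otimes a$ to $[Ta]$. This gives the first formula.

The homomorphism $\Upsilon$ maps the extension \eqref{eq:HR} for $(Z,W)$, tensored with $\cD(Y,B)$, to the extension \eqref{eq:Next} for $(\bar E,\bar J)$. By \eqref{eq:signs} and Lemma~\ref{lem:ind}(i), $\partial y/\theta$ is therefore the boundary of $\Psi_*(y\boxtimes\bar\theta)$ in $\K_{p-q}(\bar J)$. By definition, this is $(-1)^py/\bar\theta$.
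\end{proof}

\begin{lem}\label{lem:external}
Let $(X',A')$ be a further pair, with a proper isometric action of a countable discrete group $G'$. For $z\in\K^{G'}_m(X',A')$ and $\theta\in\K_*(\cD(Y,B))$,
\[
(z\times x)/\theta=\Ind(z)\times(x/\theta).
\]
\end{lem}

\begin{proof}
Use the module $\cH_{X'}\otimes\cH_X$ over $X'\times X$. The tensor product of operators preserves finite propagation and the support conditions, and it takes two elements of Roe algebras into the Roe algebra of the product. Applied pointwise, it defines a $*$-homomorphism
\[
\Loc(X',A')\otimes\fP(X,A)\to\fP\bigl((X',A')\times(X,A)\bigr),
\]
which descends to the quotients $\fN$. Denote the induced products by $\times$ as well.
Write $(\Upsilon_0)_*(x\boxtimes\theta)=\pi_*w$. Since $(S\otimes T)a=S\otimes(Ta)$ and $\boxtimes$ is associative, we have $(\Upsilon_0)_*((z\times x)\boxtimes\theta)=\pi_*(z\times w)$. Evaluating $z\times w$ at $t=1$ gives the claim.
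\end{proof}

\begin{lem}\label{lem:boundary}
For $\theta\in\K_*(\cD(Y,B))$ and $\vartheta\in\K_*(\cD(B))$,
\[
\partial_Ax/\theta=\partial(x/\theta),\qquad\partial_Bx/\vartheta=(-1)^{p-1}\,x/\partial\vartheta.
\]
\end{lem}

\begin{proof}
Choose $\cH_X$ and $\cH_Y$ adapted to the inclusions of $A$ and $B$. Let $L=\Locz(Z)$, and let $L_A$ and $L_B$ be its ideals belonging to $A\times Y$ and $X\times B$. By Lemma~\ref{lem:support}(i), $Q\coloneqq L/(L_A+L_B)$ is $\Locz(Z,W)$.

For the first formula, consider the extension $0\to(L_A+L_B)/L_B\to L/L_B\to Q\to0$, in which the boundary of $x$ is $j_*\partial_Ax$. By Lemma~\ref{lem:support}, $\Upsilon_0$ maps its tensor product with $\cD(Y,B)$ to
\[
0\to\fN(E_A,J_A)\to\fN(E,J)\to\fN(\bar E,\bar J)\to0.
\]
So by Lemma~\ref{lem:ind}(ii), the boundary of $x/\theta$ in $\K_*(J_A)$ is $\ind(\Upsilon_0)_*(j_*\partial_Ax\boxtimes\theta)$. By \eqref{eq:j} this equals $j_*(\partial_Ax/\theta)$, and $j_*$ is the identification of $\K_*(\Roe(A))$ with $\K_*(J_A)$.

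For the second formula, put $P=L/L_A$ and $I=(L_A+L_B)/L_A$, so that $P/I=Q$. By Lemma~\ref{lem:support}(iii), $\Upsilon_0\colon P\otimes\cD(Y)\to\fN(X,A)$ descends to the middle term of the extension
\[
0\to\bigl(I\otimes\cD(B)\bigr)\oplus\bigl(Q\otimes\cD(Y,B)\bigr)\to\frac{P\otimes\cD(Y)}{I\otimes\cD(Y,B)}\to Q\otimes\cD(B)\to0.
\]
The sum is direct because the ideals $I\otimes\cD(Y)$ and $P\otimes\cD(Y,B)$ have product $I\otimes\cD(Y,B)$.
Dividing out either summand and using \eqref{eq:signs}, we find that the boundary of $x\boxtimes\vartheta$ is
\[
\bigl(j_*\partial_Bx\boxtimes\vartheta,\ (-1)^px\boxtimes\partial\vartheta\bigr).
\]
This class vanishes in the K-theory of the middle term, so $\ind\circ(\Upsilon_0)_*$ sends it to zero.
By \eqref{eq:j} for the inclusion $B\subset Y$, the first component contributes $\partial_Bx/\vartheta$. The second contributes $(-1)^px/\partial\vartheta$.
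\end{proof}

Proposition~\ref{prop:same} and these four lemmas prove the main theorem, which contains \cite[Theorem~5.2]{WZ}.

\begin{thm}\label{thm:main}
Let $(X,A)$ and $(Y,B)$ be pairs of proper metric spaces with proper isometric actions of countable discrete groups $G$ and $H$. Assume that $Y$ has bounded geometry, and let $\rtimes_\mu$ be an exact crossed product functor. Then there is a slant product
\[
\Strg^{G\times H}_p((X,A)\times(Y,B))\otimes\K_{-q}(\Com(Y,B)\rtimes_\mu H)\to\K_{p-q}(\Roe_G(X,A)),
\]
equal to that of Wulff and Zeidler if $Y$ has continuously bounded geometry. In the notation of Lemmas~\ref{lem:natural}--\ref{lem:boundary}, it has the following properties.
\begin{enumerate}
\item It is independent of the ample modules and natural for equivariant continuous coarse maps of pairs: $\alpha_*(x/\beta^*\theta)=(\alpha\times\beta)_*x/\theta$.
\item It is compatible with the slant products on K-homology and on the K-theory of the Roe algebra: $x/i_*\xi=\Ind(i_*x/\xi)$ and $\partial y/\theta=(-1)^py/\bar\theta$.
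\item It is compatible with external products: $(z\times x)/\theta=\Ind(z)\times(x/\theta)$.
\item It is compatible with the boundary maps of both pairs: $\partial_Ax/\theta=\partial(x/\theta)$ and $\partial_Bx/\vartheta=(-1)^{p-1}x/\partial\vartheta$.\qed
\end{enumerate}
\end{thm}

\section{Classifying spaces and numerical invariants}\label{sec:numerical}

Taking for $X$ a point and $p=q$, we obtain integer-valued pairings $\langle-,-\rangle$. For completeness, we derive the description of these pairings in \cite[Theorem~7.8]{WZ}, by the argument given there. The one remaining group is now called $G$.

A \emph{$\sigma$-space} is the union of an increasing sequence of $G$-spaces as in Section~\ref{sec:HR}, of bounded geometry, along closed continuous coarse embeddings. Its homological groups are the direct limits over the stages. Its cohomological groups are the K-theory groups \cite{Ph} of the inverse limits of the corresponding algebras.
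To pair two classes, represent the homological one at some stage and restrict the other to that stage. This is well defined by Theorem~\ref{thm:main}(i), and the formulas of the theorem persist because they can be checked at one stage.
A $G$-compact stage always has bounded geometry, with an orbit as $\hat Y$. So any proper invariant metrics can be used on the $G$-compact stages of the classifying space for proper actions $\Eub G$.

Let $\cX$ be a $\sigma$-space with non-empty $G$-compact stages. Using the mapping cylinder of a classifying map, regard it as a subspace of $\Eub G$. At each stage the inclusion is a coarse equivalence, so the relative Roe algebras and the relative coronas vanish. We thus have maps
\begin{gather*}
\partial_\cX\colon\K^G_{n+1}(\Eub G,\cX)\cong\Strg^G_{n+1}(\Eub G,\cX)\xrightarrow{\ \partial\ }\Strg^G_n(\cX),\\
\delta_\cX\colon\K_{-n}(\cD(\cX))\xrightarrow{\ \partial\ }\K_{-n-1}(\cD(\Eub G,\cX))\cong\K_G^{n+1}(\Eub G,\cX),
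\end{gather*}
where both isomorphisms are $i_*^{-1}$. For the splittings below we use two known results.
\begin{enumerate}[label=(\alph*)]
\item If $G$ has a $\gamma$-element, then the assembly map $\K^G_*(\Eub G)\to\K_*(\Roe_G(\Eub G))$ is split injective. This is Kasparov's Dirac--dual Dirac method; see \cite{MN}.
\item If $G$ also has a $G$-finite model for $\Eub G$, then the co-assembly map, that is, the boundary map $\K_*(\Cor(\Eub G)\rtimes_\mu G)\to\K_G^{1-*}(\Eub G)$, is split surjective. Indeed, the co-assembly isomorphism of \cite{EM08} factors through it; see \cite[Section~5.1 and Corollary~5.3]{EWZ}.
\end{enumerate}

\begin{thm}
For $x\in\K^G_{n+1}(\Eub G,\cX)$ and $\theta\in\K_{-n}(\Com(\cX)\rtimes_\mu G)$ we have
\[
\langle\partial_\cX x,\theta\rangle=(-1)^n\langle x,\delta_\cX\theta\rangle.
\]
If $G$ has a $\gamma$-element and a $G$-finite model for $\Eub G$, then $\partial_\cX$ is split injective and $\delta_\cX$ is split surjective.
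\end{thm}

\begin{proof}
Write $x=i_*\tilde x$. Parts (iv) and (ii) of Theorem~\ref{thm:main} give
\[
\langle\partial\tilde x,\theta\rangle=(-1)^n\langle\tilde x,i_*\delta_\cX\theta\rangle=(-1)^n\langle x,\delta_\cX\theta\rangle.
\]

By (a) and exactness, $\K_{*+1}(\Roe_G(\Eub G))\to\Strg^G_*(\Eub G)$ is split surjective. It factors through $\Strg^G_*(\cX)$, because the inclusion of $\cX$ induces an isomorphism on the K-theory of Roe algebras. So $\Strg^G_*(\cX)\to\Strg^G_*(\Eub G)$ is split surjective, and the sequence of the pair shows that $\partial_\cX$ is split injective.

Dually, $\K_*(\cD(\Eub G))\to\K_*(\Cor(\Eub G)\rtimes_\mu G)$ is split injective by (b). It factors through $\K_*(\cD(\cX))$, because the two coronas agree. So $\K_*(\cD(\Eub G))\to\K_*(\cD(\cX))$ is split injective, and $\delta_\cX$ is split surjective.
\end{proof}

\end{document}
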